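\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Curvature integral, volume ratio, dimension-free constants]{Curvature integral, volume ratio, dimension-free constants for manifolds with curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Building on a theorem of Petrunin, Jiang and Li bounded the scalar curvature integral of a non-negatively curved manifold by an unspecified constant $C(n)$ times its volume deficit. We determine this constant up to a power of $n$. There is an absolute constant $a$ such that, for every $n\ge3$:

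(1) If $M^n$ is complete and non-compact, with $\sec\ge0$ and asymptotic volume ratio $v(M)$, then
\[
R^{2-n}\int_{B(p,R)}\Scal\le n^a\omega_n(1-v(M)).
\]
Here $\omega_n$ is the volume of the Euclidean unit ball, and $n^a$ cannot be replaced by a number smaller than $2n(n-1)$.

(2) If $M^n$ is complete with $\sec\ge1$, then
\[
\int_M(\Scal-n(n-1))\le n^a(\vol\bS^n-\vol M).
\]

We prove a corresponding bound in Petrunin's theorem. In particular, the constants in all three theorems can be chosen independently of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A lower bound on sectional curvature gives no pointwise upper bound on scalar curvature, but it does control its integral, even under collapse. Throughout, manifolds are connected and have no boundary.

\begin{thm}[Petrunin \cite{Pet09}]\label{thm:Pet}
For each $n$ there is $C(n)<\infty$ such that $\int_{B(p,1)}\Scal\le C(n)$ for every point $p$ of every complete Riemannian $n$-manifold with $\sec\ge-1$.
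\end{thm}

Let $\omega_n$ be the volume of the unit ball of $\bR^n$. If $M^n$ is complete and non-compact with $\sec\ge0$, its asymptotic volume ratio is
\[
v(M)=\lim_{R\to\infty}\frac{\vol B(p,R)}{\omega_nR^n}\in[0,1].
\]
Jiang and Li \cite{JL} refined Theorem \ref{thm:Pet} for such manifolds to
\begin{equation}\label{eq:JL}
R^{2-n}\int_{B(p,R)}\Scal\le C(n)(1-v(M))\qquad(p\in M,\ R>0),
\end{equation}
and they proved an analogue for $\sec\ge1$. These results are obtained by induction on the dimension and come with no estimate of $C(n)$. N. Li \cite{Li} asked for the best constant in Theorem \ref{thm:Pet}.

Several special cases are now understood. Hu \cite{Hu} bounded the left side of \eqref{eq:JL} by $2n\omega_n(1-v)+C_n(1-v)^2$ when $v=v(M)\ge1-\delta_n$. He also obtained explicit constants when $p$ is a pole and, for $n\le5$, explicit constants that blow up as $v\to0$. Xu \cite{Xu1} found the sharp bound for the limit as $R\to\infty$ when $n\le6$, when $M$ has a pole, and when the soul is not a point. Under $\Ric\ge0$ he proved a deficit estimate with a constant depending on $n$ and on a lower volume bound \cite{Xu2}. For closed manifolds with curvature operator $\ge1$, the sharp bound is due to Ge, Li and Li \cite{GLL} and to Xu \cite{Xu1}. To our knowledge, no estimate for the growth of $C(n)$ was known in general, either in Theorem \ref{thm:Pet} or in \eqref{eq:JL}.

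We determine these constants up to a power of $n$, with no additional hypothesis.

\begin{thm}\label{thm:main}
There is an absolute constant $a$ with the following property. Let $M$ be a complete non-compact manifold of dimension $n\ge3$ with $\sec\ge0$, and put $v=v(M)$. Then for all $p\in M$ and $R>0$,
\begin{equation}\label{eq:main}
R^{2-n}\int_{B(p,R)}\Scal\le n^a\,\omega_n\,(1-v).
\end{equation}
If $v>\frac12$, then $n^a$ may be replaced by $\dfrac{15\,n^2}{2v-1}$.
\end{thm}

\begin{remark}\label{rem:lower}
The factor $n^a$ cannot be replaced by a number smaller than $2n(n-1)$; compare \cite{Hu}. Take the metric $dr^2+\phi(r)^2g_{\bS^{n-1}}$ with $\phi$ concave, $\phi(r)=r$ for $r\le1-\epsilon$, and $\phi'=\epsilon$ for $r\ge1$. It has $\sec\ge0$ and $\Scal\ge-2(n-1)\phi''/\phi$. Hence $\int_{B(0,1)}\Scal\ge2n(n-1)\omega_n(1-\epsilon)^{n-1}$, and we let $\epsilon\to0$. So the best constant in \eqref{eq:JL} is
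\[
C(n)=n^{O(1)}\Big(\frac{2\pi e}{n}\Big)^{n/2}.
\]
\end{remark}

For positively curved manifolds we obtain the following.

\begin{thm}\label{thm:closed}
There is an absolute constant $a$ such that every complete manifold $\Sigma$ of dimension $n\ge3$ with $\sec\ge1$ satisfies
\begin{equation}\label{eq:closed}
\int_\Sigma(\Scal-n(n-1))\le n^a\,(\vol\bS^n-\vol\Sigma).
\end{equation}
If $v=\vol\Sigma/\vol\bS^n>\frac12$, then $n^a$ may be replaced by $\dfrac{4n(n-1)}{2v-1}$.
\end{thm}

Round spheres of radius close to $1$ show that the factor in \eqref{eq:closed} must be at least $2(n-1)$. The main step towards both theorems is a quantitative form of Theorem \ref{thm:Pet}. Let $V_{-1}(r)$ be the volume of an $r$-ball in hyperbolic $n$-space.

\begin{thm}\label{thm:poly}
There is an absolute constant $a$ such that the following hold for every complete manifold $M$ of dimension $n\ge3$ and every $p\in M$.
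\begin{enumerate}
\item If $\sec\ge0$, then $\int_{B(p,R)}\Scal\le n^a\omega_nR^{n-2}$ for all $R>0$.
\item If $\sec\ge-1$, then $\int_{B(p,1)}\Scal\le n^aV_{-1}(1)$.
\end{enumerate}
\end{thm}

Since $V_{-1}(1)\le\omega_n(\sinh1)^{n-1}$, the best constants in the theorems of Petrunin and of Jiang--Li tend to zero as $n\to\infty$. In particular, \emph{one constant works in all dimensions}.

\begin{remark}
We do not determine the best exponent. The proofs give a factor $Cn^{302}$, where the absolute constant $C$ involves Petrunin's constants in finitely many dimensions. We have not optimized this. We expect the correct order in \eqref{eq:main} to be $n^2$, but we prove that bound only for $v$ bounded below by a number greater than $\frac12$. In \eqref{eq:closed} the conjectured factor is $n(n-1)$, see \cite{Li}. Theorem \ref{thm:closed} proves this conjecture up to a power of $n$, and up to a factor $8$ when $v\ge\frac34$.
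\end{remark}

\noindent\textbf{About the proof.}
An induction that loses even a constant factor in each dimension cannot give a polynomial bound. We therefore pass from dimension $n$ to dimension $7$ in a single step.

Suppose that a nearly extremal unit ball has curvature integral larger than $n^{300}\omega_n$. Take a distance function and apply two successive sup-convolutions of opposite signs, as in Lasry--Lions \cite{LL}. Our key estimate, Proposition \ref{prop:key}, shows that the two resulting gradients are almost opposite on most of the curvature measure, with polynomially small error. This produces $n-7$ strainers at a polynomially small scale.

We then slice by the strainers. Slicing by level sets with obtuse gradients goes back to Perelman and Petrunin, see \cite{Pet03,Pet09}, and slicing is also the method of \cite{JL}. After a conformal change our slices are complete and have a lower curvature bound, so Theorem \ref{thm:Pet} applies to them. Normalizing an extremal curvature ratio and selecting a frame by its Gram determinant also appear in \cite{Xu2}.

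The factor $1-v$ comes from a separate monotonicity formula, Proposition \ref{prop:mono}. Both parts test Hessian comparison against the Einstein tensor. Xu \cite{Xu1} uses this device too, and proves an almost monotonicity formula along a convex exhaustion.

Section 2 collects the tools. Section 3 proves the key estimate, and Section 4 treats strained balls. Theorems \ref{thm:poly}, \ref{thm:main} and \ref{thm:closed} are proved in Sections 5, 6 and 7, respectively.

\section{Preliminaries}

The letters $C,c$ denote positive \emph{absolute} constants, which may change from line to line. We write $|xy|=d_x(y)$ for the distance. Integrals are taken with respect to volume unless another measure is shown. Put
\[
\rho^+=(1+1/n)\rho,\qquad\text{so that }(\rho^+)^n\le e\rho^n.
\]
Let $\varphi_{z,\rho}$ be the $n/\rho$-Lipschitz radial cutoff that equals $1$ on $B(z,\rho)$ and $0$ outside $B(z,\rho^+)$.

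\subsection{The curvature measure}
In Sections 2--5, unless stated otherwise, $M^n$ is complete with
\[
\sec\ge-\kappa,\qquad0\le\kappa\le1/n.
\]
Then $\vol B(x,\rho)\le C\omega_n\rho^n$ for $\rho\le2$. Define
\[
P=\Ric+(n-1)\kappa g,\qquad S=\tfrac12\tr P,\qquad G=Sg-P,\qquad d\mu=S\,d\vol.
\]
We abbreviate $P(X,X)$ to $P(X)$, and likewise for $G$. In an orthonormal basis, $S=\sum_{i<j}(\sec(e_i,e_j)+\kappa)$. The terms containing $e_1$ add up to $P(e_1)$, and the others add up to $G(e_1)$. With the contracted Bianchi identity this gives
\begin{equation}\label{eq:PG}
0\le P\le Sg,\qquad0\le G\le Sg,\qquad\tr G=(n-2)S,\qquad\dv G=0.
\end{equation}

\subsection{Smoothing semiconcave functions}
A locally Lipschitz function $f$ is \emph{$\alpha$-concave} if $f\circ\gamma(t)-\alpha t^2/2$ is concave along unit speed geodesics. By Hessian comparison, $d_q^2/2$ is $2$-concave on $B(q,3/2)$. If $\kappa=0$, it is $1$-concave on $M$.

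\begin{prop}[Greene--Wu \cite{GW73,GW79}]\label{prop:GW}
Riemannian convolution $f\mapsto f_\epsilon$ is linear. If $f$ is $\alpha$-concave on an open set and $|\nabla f|\le L$ a.e., then on each compact subset, as $\epsilon\to0$, the functions $f_\epsilon$ are smooth, converge uniformly to $f$, and satisfy $\nabla^2f_\epsilon\le(\alpha+o(1))g$ and $|\nabla f_\epsilon|\le L+o(1)$.
\end{prop}

By uniform semiconcavity, $\nabla f_\epsilon\to\nabla f$ wherever $f$ is differentiable. Hence \eqref{eq:PG} and integration by parts give, for $\alpha$-concave $f$ and compactly supported Lipschitz $\psi\ge0$,
\begin{equation}\label{eq:stat}
-\int G(\nabla f,\nabla\psi)\le(n-2)\alpha\int\psi\,d\mu.
\end{equation}
For smooth $\alpha$-concave $f$, put $U=\alpha g-\nabla^2f$ and $T=(\tr U)g-U$. Since $U\ge0$ and $\dv\nabla^2f=d\Delta f+\Ric(\nabla f,\cdot)$, we have
\begin{equation}\label{eq:T}
0\le T\le(\tr U)g,\qquad\dv T=\Ric(\nabla f,\cdot).
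\end{equation}

\subsection{The gradient exponential map}
Let $\log_px\in T_pM$ be the initial velocity of a minimizing geodesic $[0,1]\to M$ from $p$ to $x$. It is unique for almost every $x$.

\begin{prop}[Perelman--Petrunin, see {\cite[Section 3]{Pet07}}]\label{prop:gexp}
Let $M$ be complete with $\sec\ge-\kappa$, where $\kappa\ge0$ is arbitrary. Identify $T_pM$ with the simply connected space of curvature $-\kappa$ by normal coordinates. There is a $1$-Lipschitz map $\Gamma_p:T_pM\to M$ with $\Gamma_p(\log_px)=x$ for all $x$.
\end{prop}

For $\kappa\le1/n$, the map $\Gamma_p$ is $(1+1/n)$-Lipschitz for the Euclidean metric on $B(0,2)$. Thus every Euclidean ball $B(y,\rho)\subset B(0,2)$ satisfies
\begin{equation}\label{eq:incl}
\log_p^{-1}B(y,\rho)\subset B(\Gamma_py,\rho^+).
\end{equation}
This lets us replace covering arguments, which lose exponential factors, by averaging.

\begin{lem}\label{lem:sub}
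Let $A\subset B(z,r)$ be measurable, $r\le1$ and $\rho\le r/n$. Then some ball $B$ of radius $\rho$ satisfies $\mu(A\cap B)\ge c(\rho/r)^n\mu(A)$.
\end{lem}

\begin{proof}
Define $\rho_0$ by $\rho_0^+=\rho$. By Fubini's theorem, the average of $\mu(A\cap\log_z^{-1}B(y,\rho_0))$ over $y\in B(0,r^+)$ is $(\rho_0/r^+)^n\mu(A)$. Now use \eqref{eq:incl}.
\end{proof}

\section{Curvature integral and sup-convolution}

We begin with a polarized form of Bochner's formula.

\begin{lem}\label{lem:bil}
Let $\rho\le1$ and $\alpha,\beta\ge1/\rho$. On $B(z,2\rho)$ let $f$ be $\alpha$-concave and $h$ be $\beta$-concave, with $|\nabla f|,|\nabla h|\le2$. Then
\[
-\int\varphi_{z,\rho}\,P(\nabla f,\nabla h)\le Cn^2\alpha\beta\,\omega_n\rho^n.
\]
\end{lem}

\begin{proof}
By Proposition \ref{prop:GW} we may take $f,h$ smooth. Write $\varphi=\varphi_{z,\rho}$. By \eqref{eq:T},
\[
-\int\varphi\Ric(\nabla f,\nabla h)=\int\big(\varphi\ip{T}{\nabla^2h}+T(\nabla\varphi,\nabla h)\big)\le3n\beta\int_{B(z,\rho^+)}\tr U.
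\]
With $\psi=\varphi_{z,\rho^+}$, the last integral is at most
\[
\int\psi\tr U=\int\big(n\alpha\psi+\ip{\nabla\psi}{\nabla f}\big)\le Cn\alpha\,\omega_n\rho^n.
\]
Replacing $\Ric$ by $P$ costs at most $C\omega_n\rho^n$.
\end{proof}

Let $f:M\to\bR$ be $1$-Lipschitz and $\alpha$-concave, with $\alpha\ge0$. For $0<t\le1/4$ put
\[
f^t(x)=\max_{y\in M}\Big(f(y)-\frac{|xy|^2}{2t}\Big).
\]
Clearly $0\le f^t-f\le t/2$.

\begin{lem}\label{lem:sup}
The function $-f^t$ is $1$-Lipschitz and $2/t$-concave. Suppose $f^t$ is differentiable at $x$, and let $y$ be a maximizer. Then $\log_xy$ is unique and equals $t\nabla f^t(x)$, and
\begin{equation}\label{eq:gain}
f(y)-f(x)\ge t\big(|\nabla f^t(x)|^2-\alpha t\big).
\end{equation}
If $f$ is also differentiable at $x$, then
\begin{equation}\label{eq:inner}
\ip{\nabla f}{\nabla f^t}(x)\ge|\nabla f^t(x)|^2-\alpha t.
\end{equation}
\end{lem}

\begin{proof}
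For any $x$, let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x$ to a maximizer $y$, and let $D=|xy|$. Maximality gives $f(y)-f(\gamma(s))\ge(1-s^2)D^2/(2t)$. So the left derivative of $f\circ\gamma$ at $1$ is at least $D^2/t$. As $f$ is $1$-Lipschitz, $D\le t$.

Consequently $-f^t$ is locally a minimum of $2/t$-concave functions $d_y^2/(2t)-f(y)$, and $-\gamma'(0)/t$ is a supergradient of $-f^t$ at $x$. This proves the first assertions. By $\alpha$-concavity, all one-sided derivatives of $f\circ\gamma$ on $[0,1]$ are at least $D^2/t-\alpha D^2\ge t(|\nabla f^t(x)|^2-\alpha t)$. This gives \eqref{eq:gain} and \eqref{eq:inner}.
\end{proof}

The next estimate says that, where $\mu$ is much larger than the volume, sup-convolution removes the part of $\nabla f$ seen by $P$ and keeps the part seen by $G$.

\begin{prop}\label{prop:key}
If $t\le\rho\le1/4$ and $\alpha\ge1/\rho$, then
\[
\int_{B(z,\rho)}\big[P(\nabla f^t)+G(\nabla f^t-\nabla f)\big]\le Cn\alpha t\,\mu(B(z,\rho^+))+\frac{Cn^2\alpha}{t}\,\omega_n\rho^n.
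\]
\end{prop}

\begin{proof}
Put $X=\nabla f$, $Y=\nabla f^t$ and $\varphi=\varphi_{z,\rho}$. By $P+G=Sg$ and \eqref{eq:inner}, almost everywhere
\begin{align*}
0\le P(Y)+G(Y-X)&=S|Y|^2-2G(X,Y)+G(X)\\
&\le P(X,Y)-G(X,Y-X)+\alpha tS.
\end{align*}
Integrate against $\varphi$. Lemma \ref{lem:bil} with $h=-f^t$ and $\beta=2/t$ bounds the first term. For the second, apply \eqref{eq:stat} to $\psi=\varphi(f^t-f)$:
\begin{align*}
-\int\varphi\,G(X,Y-X)&\le(n-2)\alpha\int\psi\,d\mu+\int(f^t-f)\,G(X,\nabla\varphi)\\
&\le n\alpha t\,\mu(B(z,\rho^+)).
\end{align*}
The third term contributes at most $\alpha t\,\mu(B(z,\rho^+))$.
\end{proof}

\section{Strainers: a quantitative version}

In this section $n$ exceeds a sufficiently large absolute constant, and $k=n-7$. We use the following functional form of the strainers of \cite{BGP}.

\begin{defn}
A point $x$ is \emph{$\delta$-strained at scale $l$} if there are $\delta/l$-concave functions $F_1^\pm,\dots,F_k^\pm$ on $B(x,l)$, differentiable at $x$, and orthonormal vectors $e_1,\dots,e_k\in T_xM$, such that
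\[
|\nabla F_i^++\nabla F_i^-|\le\delta\ \text{ a.e.},\qquad|\nabla F_i^+(x)-e_i|\le\delta.
\]
\end{defn}

\begin{prop}\label{prop:strained}
Let $x$ be $n^{-4}$-strained at a scale $l\le1$, and put $\rho=n^{-5}l$. If $|xz|\le\rho$, then $\mu(B(z,\rho))\le Cn^4\omega_n\rho^{n-2}$.
\end{prop}

\begin{proof}
The assertion is scale invariant, and enlarging the metric decreases $\kappa$.

\textbf{Step 1. The gradients are almost orthonormal.}
Rescale to $l=1$ and put $\delta=n^{-4}$. By Proposition \ref{prop:GW} we may take the $F_i^\pm$ smooth on $B(x,0.9)$, at the cost of replacing $\delta$ by $2\delta$ in the hypotheses. Along a unit speed geodesic of length at most $1$ in this ball, neither $(F_i^+)'$ nor $(F_i^-)'$ can increase by more than $2\delta$, and their sum lies in $[-2\delta,2\delta]$. So each has oscillation at most $6\delta$.

Let $F=F_i^++F_j^+$, where $i=j$ is allowed. For $y\in B(x,1/2)$ it follows that
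\[
m(y):=\max_{\overline B(y,1/4)}F-F(y)\quad\text{satisfies}\quad\big|m(y)-\tfrac14|\nabla F(y)|\big|\le C\delta.
\]
The oscillation bound also gives $|F-F(x)|\le C$ on $B(x,3/4)$, so $|\nabla F|\le C$ on $B(x,1/2)$. Hence $|m(y)-m(x)|\le C|xy|$ for $|xy|\le1/10$. Thus $|\nabla F|$ is within $C\delta$ of $|e_i+e_j|$ on $B(x,10\delta)$.

Now multiply distances and functions by $n^4$, so that $\rho=1/n$. Put $\epsilon=n^{-3}$. By polarization, on $B(z,9)$ we have
\[
\nabla^2F_i^\pm\le\epsilon g,\qquad|\nabla F_i^++\nabla F_i^-|\le\epsilon,\qquad|\ip{\nabla F_i^+}{\nabla F_j^+}-\delta_{ij}|\le\epsilon.
\]
Moreover $(F_i^+)'$ has oscillation at most $\epsilon$ along minimizing geodesics in this ball.

\textbf{Step 2. Making the gradients obtuse.}
Put
\[
H=\sum_jF_j^-,\qquad h_i=F_i^++\epsilon H,\qquad h=(h_1,\dots,h_k).
\]
Then $|\nabla H|\le2\sqrt n$ and $\nabla^2h_i\le2\epsilon g$. Both $\ip{\nabla H}{\nabla F_i^+}$ and $\ip{\nabla H}{\nabla h_i}$ are within $Cn\epsilon$ of $-1$. Therefore
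\[
\big|\ip{\nabla h_i}{\nabla h_j}-\delta_{ij}+2\epsilon\big|\le\epsilon+Cn\epsilon^2.
\]
So the Gram matrix of the $\nabla h_i$ is $I-N$, where the entries of $N$ lie in $[0,4\epsilon]$ and $\|N\|\le4n^{-2}$. Its inverse $(h^{ij})=\sum_{m\ge0}N^m$ has non-negative entries. The map $h$ is a submersion with $\|dh\|\le1+2n^{-2}$ and Jacobian at least $1/2$.

The function $H+\sum_ih_i=\sum_i(F_i^++F_i^-)+k\epsilon H$ has gradient at most $Cn^{-3/2}$. Hence $H$ has oscillation at most $Cn^{-3/2}$ on each fiber of $h$.

\textbf{Step 3. A conformal change of the fibers.}
Fix $y\in B(z,2\rho)$ and let $Y=h^{-1}(h(y))\cap B(z,4/3)$, a manifold of dimension $7$. On $B(z,4/3)$ choose a smooth function $D$ with $|D-d_z^2/2|\le1/100$, $|\nabla D|\le2$ and $\nabla^2D\le3g$. Put
\[
\chi=\tfrac12-D-4(H-H(y)).
\]
By Step 2,
\begin{equation}\label{eq:chi}
\ip{\nabla\chi}{\nabla h_i}\ge1,\qquad\nabla^2\chi\ge-4g,\qquad|\nabla\chi|^2\le Cn,
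\end{equation}
and $|\chi-(1-d_z^2)/2|\le1/50$ on $Y$. In particular $\chi\le1$ on $Y$, and $Y\cap\{\chi\ge0\}$ is compact. Let $\tilde g=\chi^{-2}g$ on $\{\chi>0\}$, and let $L=Y\cap\{\chi>0\}$. The function $\log\chi$ is proper on $L$ and Lipschitz for $\tilde g$, so each component of $(L,\tilde g)$ is complete.

The formulas for a conformal change and \eqref{eq:chi} give, on $TL$,
\[
A_i:=\widetilde\nabla^2h_i=\nabla^2h_i-\chi^{-1}\ip{\nabla\chi}{\nabla h_i}g\le0.
\]
For a plane $\Pi\subset TL$ with $g$-orthonormal basis $\xi_1,\xi_2$, they give
\begin{align*}
\sec_{\tilde g}\Pi&=\chi^2\sec_g\Pi+\chi\big(\nabla^2\chi(\xi_1,\xi_1)+\nabla^2\chi(\xi_2,\xi_2)\big)-|\nabla\chi|^2\\
&\ge\chi^2(\sec_g\Pi+\kappa)-Cn.
\end{align*}
By the Gauss equation, the intrinsic curvature of $\Pi$ in $(L,\tilde g)$ equals $\sec_{\tilde g}\Pi$ plus a positive multiple of
\[
\sum_{i,j}h^{ij}\big(A_{i,11}A_{j,22}+A_{i,22}A_{j,11}-2A_{i,12}A_{j,12}\big).
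\]
Every term is non-negative, since $h^{ij}\ge0$ and $A_i,A_j\le0$. Thus
\begin{equation}\label{eq:secL}
\sec_{(L,\tilde g)}\Pi\ge\chi^2(\sec_g\Pi+\kappa)-Cn\ge-Cn.
\end{equation}

\textbf{Step 4. The integral over a fiber.}
Let $d_Y$ be the intrinsic $g$-distance of $Y$. We claim that $d_Y(y,y')\le8\rho$ for all $y'\in Y\cap B(z,2\rho)$. Minimize $|wy'|+\frac12d_Y(y,w)$ over $w\in Y$. The value at $y$ is less than $4\rho$, so the minimum is attained at some $w$ with $d_Y(y,w)\le8\rho$.

Suppose $w\ne y'$, and let $\xi$ be a unit minimizing direction from $w$ to $y'$. We have $h(w)=h(y')$, and $h_i'$ has oscillation at most $C\sqrt n\,\epsilon$ along the segment. So $|dh(\xi)|\le Cn\epsilon$, and $\xi$ is within $Cn^{-2}$ of $T_wY$. By the first variation formula, $d_{y'}$ decreases at a rate greater than $1/2$ along some unit speed curve in $Y$ starting at $w$. This contradicts minimality and proves the claim.

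Since $\chi\ge1/3$ on $Y\cap B(z,1/2)$, the set $Y\cap B(z,2\rho)$ lies in the ball of radius $25\rho=25/n$ about $y$ in $(L,\tilde g)$. When this radius is rescaled to $1$, \eqref{eq:secL} gives $\sec\ge-1$. By Theorem \ref{thm:Pet} in dimension $7$, the scalar curvature integral of this ball is at most $C\rho^5$. Its volume is at most $C\rho^7$.

Let $S^\top=\sum_{i<j}(\sec_g(\xi_i,\xi_j)+\kappa)$, where $\xi_1,\dots,\xi_7$ is an orthonormal basis of $\ker dh$. By \eqref{eq:secL}, $\Scal_{(L,\tilde g)}+Cn\ge2\chi^2S^\top\ge0$. As $n\rho^2\le1$, we obtain
\[
\int_{Y\cap B(z,2\rho)}S^\top\,d\mathcal H^7\le C\rho^5.
\]

\textbf{Step 5. Summing over the fibers.}
The set $h(B(z,\rho^+))$ lies in a ball of radius $(1+2n^{-2})\rho^+$ in $\bR^k$. The coarea formula gives
\begin{equation}\label{eq:tang}
\int_{B(z,\rho^+)}S^\top\le C\omega_{n-7}\,\rho^{n-2}\le Cn^4\omega_n\rho^{n-2}.
\end{equation}
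The remaining terms of $S$ are bounded by the trace of $P$ on $(\ker dh)^\perp$, which is at most $2\sum_iP(\nabla h_i)$. The vector $\nabla h_i$ is within $3\sqrt n\,\epsilon$ of both $\nabla F_i^+$ and $-\nabla F_i^-$. Since $0\le P\le Sg$,
\[
S\le S^\top-2\sum_iP(\nabla F_i^+,\nabla F_i^-)+Cn^{3/2}\epsilon\,S.
\]
Absorb the last term and integrate against $\varphi_{z,\rho}$. The proposition follows from \eqref{eq:tang} and Lemma \ref{lem:bil} with $\alpha=\beta=1/\rho$.
\end{proof}

\section{Curvature integral, dependence on the dimension}

Let $E_n$ be the supremum of $\mu(B(p,1))/\omega_n$ over all $\kappa\in[0,1/n]$ and all pointed complete $n$-manifolds with $\sec\ge-\kappa$. It is finite by Theorem \ref{thm:Pet}. By scaling, in any such manifold
\begin{equation}\label{eq:growth}
\mu(B(x,\rho))\le E_n\omega_n\rho^{n-2}\qquad(x\in M,\ 0<\rho\le1).
\end{equation}

\begin{thm}\label{thm:technical}
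$E_n\le n^{300}$ for all sufficiently large $n$. Hence $E_n\le Cn^{300}$ for all $n\ge3$.
\end{thm}

Suppose that $n$ is large and $E:=E_n>n^{300}$. Choose $M$, $\kappa$ and $p$ with $\mu(B(p,1))\ge E\omega_n/2$. Put $r=n^{-2}$, and define $r_0$ by $r_0^+=r$. We reach a contradiction through three lemmas.

\begin{lem}\label{lem:two}
There are $z\in M$ and $s\in[\frac1{2n},\frac3n]$ with
\[
\mu(B(z,r))\ge cE\omega_nr^n,\qquad\mu(B(z,s))\ge cE\omega_ns^n.
\]
\end{lem}

\begin{proof}
Let $m$ be the image of $\mu|_{B(p,1)}$ under $\log_p$, and let $\beta_t$ be the uniform probability density on $B(0,t)\subset T_pM$. The function $m*\beta_{r_0}$ is supported in $B(0,1+1/n)$ and has integral at least $E\omega_n/2$. By \eqref{eq:incl} and \eqref{eq:growth}, it is at most $en^4E$. Let $\lambda$ equal this function where it is at least $E/12$, and $0$ elsewhere. Then $\int\lambda\ge E\omega_n/4$.

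Put $K=\beta_{1/n}*\beta_{1/n}$. By the Cauchy--Schwarz inequality on $B(0,1+2/n)$,
\[
\int\lambda\,(\lambda*K)=\int(\lambda*\beta_{1/n})^2\ge\frac1{e^2\omega_n}\Big(\int\lambda\Big)^2.
\]
So there is $y$ with $\lambda(y)\ge E/12$ and $\lambda*K(y)\ge cE$.

The kernel $K$ is radial and non-increasing, so $K=\int\beta_t\,d\pi(t)$ for a probability measure $\pi$ on $(0,2/n]$. Evaluating at the origin gives $\int t^{-n}d\pi=n^n$. Hence $\pi\{t\le\frac1{2n}\}\le2^{-n}$. Since $\lambda\le en^4E$, some $t\in[\frac1{2n},\frac2n]$ satisfies $\lambda*\beta_t(y)\ge cE$. Therefore
\[
m(B(y,r_0))\ge cE\omega_nr_0^n,\qquad m(B(y,t+r_0))\ge\int_{B(y,t)}\lambda\ge cE\omega_nt^n.
\]
Take $z=\Gamma_py$ and $s=(t+r_0)^+\le(1+4/n)t$, and use \eqref{eq:incl}.
\end{proof}

Let $\sigma$ be the restriction of $\mu$ to $B(z,s)$, normalized to have mass $1$.

\begin{lem}\label{lem:spread}
Let $x\in B(z,r)$, and let $\pi_V$ be the orthogonal projection onto a $5$-dimensional subspace $V\subset T_xM$. Then
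\[
\sigma\{q:|\pi_V\log_xq|\le n^{-3}\}\le C/n.
\]
\end{lem}

\begin{proof}
Let $Z=\{y\in B(0,s+r):|\pi_Vy|\le n^{-3}\}$. For $y\in Z$, the set $V^\perp\cap B(y,r_0)$ is an $(n-5)$-ball of radius at least $(1-2/n)r$, contained in $B(0,s+2r)$. By \eqref{eq:incl} and \eqref{eq:growth},
\[
\mu(\log_x^{-1}B(y',r_0))\le E\omega_nr^{n-2}\qquad\text{for }y'\in V^\perp\cap B(0,s+2r).
\]
Integrating over $y'$ and using $r/s\le2/n$, we get
\[
\mu(\log_x^{-1}Z)\le C\Big(\frac sr\Big)^{n-5}E\omega_nr^{n-2}=C\frac{r^3}{s^5}E\omega_ns^n\le\frac Cn\,\mu(B(z,s)).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:most}
There is a set $A\subset B(z,r)$ with $\mu(A)\ge\frac12\mu(B(z,r))$, all of whose points are $n^{-4}$-strained at scale $l=n^{-132}$.
\end{lem}

\begin{proof}
\textbf{Step 1. Choice of $A$.}
Put $t=n^{-44}$, so that $l=t^3$. For $q\in B(z,s)$ define
\[
f_q=\tfrac12\min(d_q,1)^2,\qquad u_q=(f_q)^t,\qquad w_q=(-u_q)^{t^2},
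\]
where the last two superscripts denote sup-convolution. The function $f_q$ is $1$-Lipschitz and $2$-concave. Let
\[
Q_q=P(\nabla u_q)+G(\nabla u_q-\nabla f_q)+P(\nabla w_q)+G(\nabla w_q+\nabla u_q).
\]
Apply Proposition \ref{prop:key} on $B(z,r)$ to $f_q$ with $\alpha=n^2$, and to $-u_q$ with $\alpha=2/t$. We have $\mu(B(z,r^+))\le Cn^4E\omega_nr^n$ and $E\ge t^{-4}$. With Lemma \ref{lem:two}, this gives
\[
\int_{B(z,r)}Q_q\le C\big(n^7tE+n^2t^{-3}\big)\omega_nr^n\le Cn^{-37}\mu(B(z,r)).
\]

Call $q$ \emph{good} for $x$ if $f_q,u_q,w_q$ are differentiable at $x$, $S(x)>0$, and $Q_q(x)\le n^{-36}S(x)$. This is a Borel condition on $(x,q)$, because the three functions are jointly continuous. For each $q$ it fails on at most a fraction $C/n$ of $B(z,r)$ with respect to $\mu$. Let $A$ be the set of $x\in B(z,r)$ whose good points have $\sigma$-measure at least $1/2$. By Fubini's theorem, $\mu(A)\ge\frac12\mu(B(z,r))$. Fix $x\in A$.

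\textbf{Step 2. Each good point gives a pair of almost opposite functions.}
Let $q$ be good, and put $X=\nabla u_q(x)$, $Y=\nabla w_q(x)$. At $x$,
\[
S|X+Y|^2=G(X+Y)+P(X+Y)\le2Q_q,\qquad\text{so}\quad|X+Y|\le2n^{-18}.
\]
Let $y$ and $y'$ be the maximizers defining $u_q(x)$ and $w_q(x)$, and put
\[
F_q^+=\frac{d_y^2}{2t},\qquad F_q^-=\frac{d_{y'}^2}{2t^2}.
\]
By Lemma \ref{lem:sup}, the segments from $x$ to $y$ and $y'$ are unique. So these functions are differentiable at $x$, with gradients $-X$ and $-Y$. On $B(x,l)$ they are $2t^{-2}$-concave, and
\begin{equation}\label{eq:norms}
|\nabla F_q^+|\le|X|+t,\qquad|\nabla F_q^-|\le|Y|+t.
\end{equation}

We have $u_q\ge f_q(y)-F_q^+$, with equality at $x$. By \eqref{eq:gain}, applied to $-u_q$,
\[
F_q^+(y')-F_q^+(x)\ge u_q(x)-u_q(y')\ge t^2(|Y|^2-2t).
\]
Let $x'\in B(x,l)$ be a point of differentiability of both $F_q^\pm$. Then $F_q^+(x')\le F_q^+(x)+2t^3$ and $|x'y'|\le2t^2$. Since $F_q^+$ is $2/t$-concave along the segment from $x'$ to $y'$,
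\[
t^2(|Y|^2-4t)\le F_q^+(y')-F_q^+(x')\le-t^2\ip{\nabla F_q^+}{\nabla F_q^-}(x')+4t^3.
\]
Combining this with \eqref{eq:norms} and $|X|,|Y|\le1$, we obtain, a.e.\ on $B(x,l)$,
\begin{equation}\label{eq:pair}
|\nabla F_q^++\nabla F_q^-|^2\le|X|^2-|Y|^2+Ct\le Cn^{-18}.
\end{equation}

\textbf{Step 3. There are $n-7$ independent pairs.}
Let $W_0\subset T_xM$ be spanned by the eigenvectors of $P$ with eigenvalue greater than $S/2$. As $\tr P=2S$, we have $\dim W_0\le3$. Also $G(\xi)\ge\frac S2|\pi_{W_0^\perp}\xi|^2$ for all $\xi$. Since $\nabla f_q(x)=-\log_xq$, every good $q$ satisfies
\[
\big|\pi_{W_0^\perp}\big(\nabla F_q^+(x)-\log_xq\big)\big|\le2n^{-18}.
\]
Given a subspace $W$ of dimension at most $n-8$, choose a $5$-dimensional $V$ orthogonal to $W+W_0$. By Lemma \ref{lem:spread}, some good $q$ has $|\pi_V\log_xq|>n^{-3}$. For this $q$,
\begin{equation}\label{eq:dist}
\operatorname{dist}(\nabla F_q^+(x),W)\ge\tfrac12n^{-3}.
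\end{equation}

Choose good points $q_1,\dots,q_k$, $k=n-7$, such that the $k$-volume spanned by the vectors $\xi_j=\nabla F_{q_j}^+(x)$ is at least half of its supremum. By \eqref{eq:dist} this supremum is positive, and each $\xi_j$ has distance at least $n^{-3}/4$ from the span of the others. So an orthonormal basis of their span has the form $e_i=\sum_jc_{ij}\xi_j$ with $|c_{ij}|\le4n^3$. Put
\[
F_i^\pm=\sum_{j:\,c_{ij}\ge0}c_{ij}F_{q_j}^\pm+\sum_{j:\,c_{ij}<0}|c_{ij}|F_{q_j}^\mp.
\]
These functions are $8n^4t/l$-concave on $B(x,l)$. By Step 2, $|\nabla F_i^+(x)-e_i|\le Cn^{-14}$, and \eqref{eq:pair} gives $|\nabla F_i^++\nabla F_i^-|\le Cn^{-5}$. Thus $x$ is $n^{-4}$-strained at scale $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
Put $\rho=n^{-137}$. By Lemmas \ref{lem:sub}, \ref{lem:two} and \ref{lem:most}, some ball $B$ of radius $\rho$ has $\mu(A\cap B)\ge cE\omega_n\rho^n$. It contains a point of $A$, so Proposition \ref{prop:strained} gives $\mu(B)\le Cn^4\omega_n\rho^{n-2}$. Hence $E\le Cn^{278}$, a contradiction for large $n$.
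\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We have $\Scal\le2S$, and absolute constants can be absorbed into $n^a$. So (1) follows from Theorem \ref{thm:technical} by scaling.

For (2), define $\mu$ with $\kappa=1$. By scaling, every ball of radius $1/n$ has $\mu$-measure at most $E_n\omega_nn^{2-n}\le n^2E_nV_{-1}(1/n)$. Average over hyperbolic balls in $T_pM$, as in Lemma \ref{lem:sub}, and use Proposition \ref{prop:gexp}. This gives
\[
\mu(B(p,1))\le n^2E_nV_{-1}(1+1/n)\le Cn^2E_nV_{-1}(1).\qedhere
\]
\end{proof}

\section{Curvature integral, volume ratio, non-compact manifolds}

Let $M^n$, $n\ge3$, be complete and non-compact with $\sec\ge0$ and $v=v(M)>\frac12$. We take $\kappa=0$. Fix $p$, and let $\mathcal R\subset\bS^{n-1}\subset T_pM$ be the set of directions $\xi$ of rays $\gamma_\xi$. The Cheeger--Gromoll function
\[
b(x)=\sup_{\xi\in\mathcal R}\lim_{t\to\infty}\big(t-|x\gamma_\xi(t)|\big)
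\]
is convex and $1$-Lipschitz \cite{CG}, and $b(p)=0$. By Toponogov's theorem $\log_p$ does not decrease distances, so
\begin{equation}\label{eq:b}
\sup_{\xi\in\mathcal R}\ip{\xi}{\log_px}\le b(x)\le|px|.
\end{equation}

\begin{lem}\label{lem:K}
The set $K=\{y\in T_pM:\ip{\xi}{y}\le1\text{ for all }\xi\in\mathcal R\}$ is bounded, and
\[
\vol K\le\Big(v+\frac{2(1-v)}{2v-1}\Big)\omega_n.
\]
\end{lem}

\begin{proof}
Let $\nu$ be the uniform probability measure on $\bS^{n-1}$, and let $\mathcal R_t$ be the set of directions that minimize up to time $t$. Then $\vol B(p,R)\le\omega_n(t^n+\nu(\mathcal R_t)R^n)$. Letting $R\to\infty$ and then $t\to\infty$ gives $\nu(\mathcal R)\ge v$.

We may assume $\delta=1-v>0$. Put $\tau(t)=\nu\{\zeta:\zeta_1>t\}$, and define $\lambda\in(0,1)$ by $\tau(\lambda)=\delta$. By L\'evy's isoperimetric inequality \cite{MS}, each metric neighborhood of $\mathcal R$ has at least the measure of the neighborhood of the same radius of the cap $\{\zeta_1\le\lambda\}$. In particular $\operatorname{dist}(\cdot,\mathcal R)\le\arccos\lambda<\pi/2$, so $K$ is bounded. Moreover
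\[
\vol K=\omega_n\int\big(\cos\operatorname{dist}(\zeta,\mathcal R)\big)^{-n}d\nu(\zeta)
\]
is at most its value for that cap.

For the cap, $K$ consists of a sector of volume $v\omega_n$ and a double cone of total height $1/\lambda$ over an $(n-1)$-ball of radius $\sqrt{1-\lambda^2}$. Hence
\[
\frac{\vol K}{\omega_n}-v\le\frac{\omega_{n-1}(1-\lambda^2)^{(n-1)/2}}{n\omega_n\lambda}=\frac1\lambda\int_{\{\zeta_1>\lambda\}}\zeta_1\,d\nu=\delta+\frac1\lambda\int_\lambda^1\tau.
\]
The density of $\zeta_1$ is proportional to $(1-t^2)^{(n-3)/2}$, so $\tau$ is log-concave. As $\tau(0)=1/2$, we get $\tau(t)\le\delta(2\delta)^{(t-\lambda)/\lambda}$ for $t\ge\lambda$. The right side above is therefore at most
\[
\delta+\frac{\delta}{-\log(2\delta)}\le\frac{2\delta}{1-2\delta}.\qedhere
\]
\end{proof}

By \eqref{eq:b} and Lemma \ref{lem:K}, $b$ is bounded below by a positive multiple of $d_p$. In particular it is proper.

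\begin{prop}\label{prop:mono}
The function
\[
\Phi(R)=R^{-n}\int_{\{b<R\}}\Big(1+\frac14(R-b)^2\Scal\Big)
\]
is non-increasing on $(0,\infty)$, and $\Phi\le\vol K$.
\end{prop}

\begin{proof}
Let $f=d_p^2/2$. Convexity of $b$ along segments from $p$ gives
\begin{equation}\label{eq:star}
\ip{\nabla f}{\nabla b}\ge b\quad\text{a.e.}
\end{equation}
In particular the positive level sets of $b$ have measure zero.

Fix $0<r<R$ and put $\theta(t)=(\max(t,r)^{-n}-R^{-n})_+$. Let $\chi$ solve $\chi''=\theta$ with $\chi=0$ on $[R,\infty)$. Then $\chi,\theta\ge0$ and $\chi',\theta'\le0$.

Smooth $f$ and $-b$ near the compact set $\{b\le R\}$ by Proposition \ref{prop:GW}. This gives $f_j\to f$ and $b_j\to b$, where $f_j$ is $\alpha_j$-concave and $\alpha_j\to1$. Define $U_j,T_j$ from $f_j$ as in \eqref{eq:T}. The integrals of $\tr U_j$ over compact sets are bounded uniformly in $j$, as in the proof of Lemma \ref{lem:bil}. For $\psi_j=\chi(b_j)$ we have $\nabla^2\psi_j\le\theta(b_j)\,db_j\otimes db_j+o(1)g$. Since $Sg=G+\Ric$, \eqref{eq:stat} and \eqref{eq:T} give
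\begin{equation}\label{eq:test1}
\begin{aligned}
-\int\ip{\nabla f_j}{\nabla\psi_j}\,d\mu&\le(n-2)\alpha_j\int\psi_j\,d\mu+\int\ip{T_j}{\nabla^2\psi_j}\\
&\le(n-2)\int\psi_j\,d\mu+\int\theta(b_j)\tr U_j+o(1).
\end{aligned}
\end{equation}
Also
\begin{equation}\label{eq:test2}
\int\theta(b_j)\tr U_j=\int\big(n\alpha_j\theta(b_j)+\theta'(b_j)\ip{\nabla f_j}{\nabla b_j}\big).
\end{equation}
Let $j\to\infty$ and use \eqref{eq:star}. With $W(t)=-t\chi'(t)-(n-2)\chi(t)$, we obtain
\[
\int W(b)\,d\mu\le\int\big(n\theta(b)+b\,\theta'(b)\big).
\]
Now
\[
-W''=n\theta+t\theta'=nr^{-n}1_{\{t<r\}}-nR^{-n}1_{\{t<R\}},
\]
so $W=\frac n2\big(R^{-n}(R-t)_+^2-r^{-n}(r-t)_+^2\big)$. The last inequality is thus exactly $\Phi(R)\le\Phi(r)$.

By \eqref{eq:b}, $\log_p\{b<r\}\subset rK$, so $\vol\{b<r\}\le r^n\vol K$. As $\Scal$ is bounded near $p$, letting $r\to0$ gives $\Phi\le\vol K$.
\end{proof}

Since $b\le d_p$ and $\vol B(p,R)\ge v\omega_nR^n$, the last two results give
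\begin{equation}\label{eq:weighted}
\int_{B(p,R)}(R-d_p)^2\Scal\le\frac{8(1-v)}{2v-1}\,\omega_nR^n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $v>\frac12$, apply \eqref{eq:weighted} with radius $R'=nR/(n-2)$. On $B(p,R)$ we have $R'-d_p\ge2R'/n$, and $(R')^{n-2}\le e^2R^{n-2}$. Hence
\[
R^{2-n}\int_{B(p,R)}\Scal\le2e^2n^2\omega_n\frac{1-v}{2v-1}\le\frac{15n^2}{2v-1}\,\omega_n(1-v).
\]
This also proves \eqref{eq:main} for $v\ge\frac34$. For $v<\frac34$, use Theorem \ref{thm:poly}(1) and $1\le4(1-v)$, and increase $a$.
\end{proof}

\section{Curvature integral, volume ratio, sectional curvature at least one}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
\textbf{Case 1: $v>\frac12$.}
The cone over $\Sigma$ is an Alexandrov space of curvature $\ge0$ \cite{BGP}. It has dimension $n+1$ and asymptotic volume ratio $v$. Away from the apex $o$ it is smooth, with scalar curvature $d_o^{-2}(\Scal_\Sigma-n(n-1))$.

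Fix $p\ne o$. Toponogov and Bishop--Gromov comparison, and convexity of Busemann functions, hold in the cone. So Section 6 applies in dimension $n+1$, once the integrations by parts are justified at $o$.

For small $\epsilon>0$, multiply the test functions $\psi_j$ and $\theta(b_j)$ in \eqref{eq:test1} and \eqref{eq:test2} by $\eta(d_o/\epsilon)$. Here $\eta:\bR\to[0,1]$ is smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. The gradient and Hessian of this cutoff are $O(\epsilon^{-1})$ and $O(\epsilon^{-2})$, and they are supported in $\Omega=\{\epsilon\le d_o\le2\epsilon\}$. We have $\mu(\Omega)=O(\epsilon^{n-1})$. Since $f$ is Lipschitz near $o$, integration against a cutoff gives $\limsup_j\int_\Omega\tr U_j=O(\epsilon^n)$. So after $j\to\infty$ the additional terms are $O(\epsilon^{n-2})$, and they vanish as $\epsilon\to0$.

Thus \eqref{eq:weighted} holds in the cone. Divide it by $R^{n+1}$ and let $R\to\infty$, using $|d_p-d_o|\le|po|$ and
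\[
\int_0^1(1-t)^2t^{n-2}dt=\frac2{(n+1)n(n-1)}.
\]
As $(n+1)\omega_{n+1}=\vol\bS^n$, we obtain
\[
\int_\Sigma(\Scal-n(n-1))\le\frac{4n(n-1)}{2v-1}\,(1-v)\vol\bS^n.
\]
This proves the second assertion, and also \eqref{eq:closed} for $v\ge\frac34$.

\textbf{Case 2: $v<\frac34$.}
Let $\rho=n^{-1/2}$. A $\rho$-ball in $\bS^n$ has volume at least $c\omega_n\rho^n$. By Bishop--Gromov comparison, $\vol B(x,\rho)\ge cv\omega_n\rho^n$ for all $x\in\Sigma$. Fubini's theorem and \eqref{eq:growth}, with $\kappa=0$, give
\[
cv\omega_n\rho^n\mu(\Sigma)\le\int_\Sigma\mu(B(z,\rho))\,d\vol(z)\le E_n\omega_n\rho^{n-2}\,v\vol\bS^n.
\]
Hence $\int_\Sigma\Scal\le CnE_n\vol\bS^n$. Theorem \ref{thm:technical} and $1\le4(1-v)$ now give \eqref{eq:closed}.
\end{proof}

\end{document}
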